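\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Pathwise uniqueness at the weak thresholds]{Pathwise uniqueness at the weak thresholds for degenerate chains of SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study differential equations in which noise enters some coordinates and reaches the others through an irregular drift. The known H\"older thresholds for pathwise uniqueness lie strictly above those for uniqueness in law. We close this gap for cooperative systems: path-by-path uniqueness holds at the weak thresholds, critical exponents included, for fractional noise of every Hurst index. We also find the borderline modulus of continuity, up to a constant factor. For Brownian noise we then allow an arbitrary Lipschitz drift in the noisy coordinates. This covers scalar cyclic feedback systems with feedback of either sign.
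\end{abstract}
\maketitle

\section{Introduction}

We prove pathwise uniqueness, under optimal regularity assumptions, for a class of Kolmogorov chains
\begin{equation}\label{eq:chain}
\begin{aligned}
dX^1_t&=F_1(t,X^1_t,\dots,X^n_t)\,dt+dW_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n,
\end{aligned}
\end{equation}
in $(\R^d)^n$. Each $F_i$, $i\ge2$, depends on $x^{i-1}$ in a non-degenerate way, and this transmits the noise. Let $\beta_i^j$ be the H\"older exponent of $F_i$ in $x^j$. Chaudru de Raynal and Menozzi \cite{CM22} proved uniqueness in law for
\begin{equation}\label{eq:weak}
\beta_i^j>\frac{2i-3}{2j-1},\qquad 2\le i\le j\le n.
\end{equation}
They gave counterexamples below these thresholds and left the case of equality open. Pathwise uniqueness was proved by Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM22} under the stronger condition
\begin{equation}\label{eq:strong}
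\beta_i^j>\frac{2j-2}{2j-1},\qquad 1\le i\le j\le n.
\end{equation}
For $i=j$ and $\gamma=j-\frac12$ the two thresholds are $1-\frac1\gamma$ and $1-\frac1{2\gamma}$. In \cite[Section 1.3]{CHM22} it is asked whether this factor $2$ has to be paid when passing from weak to strong solutions.

Our first main result, Theorem \ref{thm:main}, shows that it does not if the drift is \emph{cooperative}, that is, if each scalar component is non-decreasing in the other scalar variables. The exponents may equal the thresholds in \eqref{eq:weak}, $F_1$ need only be continuous, and $W$ may be replaced by a fractional Brownian motion. Uniqueness holds path by path in the sense of Davie \cite{D07}. The exact borderline is a H\"older modulus with an iterated logarithmic correction (Example \ref{ex:sharp}). Even this restriction concerns only an exceptional set of initial points (Theorem \ref{thm:generic}).

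Our second main result, Theorem \ref{thm:feedback}, removes the sign condition on $F_1$ when $F_1$ is Lipschitz. The equation then need not preserve the order. For example,
\begin{equation}\label{eq:kinetic}
dV_t=F(t,V_t,X_t)\,dt+dW_t,\qquad dX_t=\big(V_t+f(t,X_t)\big)\,dt
\end{equation}
has a pathwise unique strong solution in $\R^2$ for every Lipschitz $F$ and every $\frac13$-H\"older $f$. Here \eqref{eq:strong} requires an exponent above $\frac23$, and the statement is false for every exponent below $\frac13$.

We do not treat state dependent diffusion coefficients, which are allowed in \cite{CHM22,CM22}, or general H\"older couplings without a sign condition. For these the question of \cite{CHM22} is not answered here. Weak and strong thresholds can differ in general, even for non-degenerate additive noise \cite{HR26}.

The proofs use no Kolmogorov equation. We show that a small push in the noisy coordinates lifts \emph{every} solution above \emph{every} solution of the original equation. At the critical exponent the push does not have small Cameron--Martin norm. However, it can be applied at infinitely many almost orthogonal time scales, and on average over these scales it leaves the law of the noise unchanged. The upper and lower envelopes of the solutions are then ordered and equal in law, and so they coincide. For Theorem \ref{thm:feedback} we show that feedback can split two solutions during a time step $\tau$ only with probability $O(\tau^{3/2})$.

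We turn to related work. For $n=2$ the exponent $\frac23$ goes back to \cite{C17}, see also \cite{WZ16,FFPV17}, and the exponent $\frac13$ to \cite{C18}. For kinetic equations, the recent preprint \cite{K26} lowers the exponent in the position variable to $\frac12$, in exchange for regularity in the velocity. Path-by-path uniqueness is studied in \cite{CG16} for fractional noise and in \cite{P19} for degenerate noise.

Several ingredients are borrowed. Comparison for cooperative systems is due to Kamke \cite{K32}. In dimension one it is classical that order turns uniqueness in law into pathwise uniqueness \cite{L83}. Indeed, for Brownian noise and under the assumptions of \cite{CM22}, Theorem \ref{thm:main} could be deduced in this way from \cite{CM22} and Kamke's extremal solutions. Our proof is independent of \cite{CM22}. The collapse of ordered random variables whose laws merge is used for random dynamical systems in \cite[Proposition 1]{CS04} and \cite[Proposition 2.4]{FGS17}, and Proposition \ref{prop:collapse} is an elementary variant of it. Absorbing an error into a Girsanov shift is the idea of generalized couplings, as in \cite{BM24}. For increasing vector fields, uniqueness from almost every point appears in \cite{LS}.

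Section \ref{sec:coop} treats cooperative systems, Section \ref{sec:feedback} feedback of arbitrary sign, and Section \ref{sec:examples} examples. The Gaussian computation is in Appendix \ref{app}.

\subsection{Notation}
Fix $T>0$, $H\in(0,1)$ and $N\ge1$. The order on $\R^N$ is componentwise, and $x\ll y$ means $x_i<y_i$ for all $i$. Each coordinate $i$ has a \emph{level} $\ell(i)\in\{0,1,2,\dots\}$, and we set $\alpha_i=H+\ell(i)$. The set $I=\{i:\ell(i)=0\}$ of \emph{sources} is assumed non-empty. We write $e_i$ for the unit vectors, $e=\sum_{i\in I}e_i$ and $\one=(1,\dots,1)$.

Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^N$ with $\omega(0)=0$ and $\omega_i\equiv0$ for $i\notin I$. Under $\PP$ the $\omega_i$, $i\in I$, are independent fractional Brownian motions of Hurst index $H$. For small $r>0$ let $\lambda(r)=\sqrt{\log\log(1/r)}$.

\section{Cooperative systems}\label{sec:coop}

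For $x\in\R^N$ and $\omega\in\Omega$, let $S(x,\omega)$ be the set of all continuous solutions of
\begin{equation}\label{eq:main}
X(t)=x+\int_0^tb(s,X(s))\,ds+\omega(t),\qquad t\in[0,T].
\end{equation}
We use the following conditions. Constants and moduli are uniform in $t$. Except for the growth constant, they may depend on a bounded set of values of $x$.

\begin{itemize}
\item[(A1)] $b$ is Borel, $|b(t,x)|\le C(1+|x|)$, and the maps $b(t,\cdot)$ are equicontinuous.
\item[(A2)] $b_i$ is non-decreasing in $x_j$ for $j\ne i$.
\item[(A3)] Every $i\notin I$ has a \emph{parent} $p(i)$ of level $\ell(i)-1$ such that the difference quotients of $b_i$ in $x_{p(i)}$ are at least $c>0$.
\item[(A4)] For $i\notin I$, the function $b_i$ is independent of $x_j$ if $\ell(j)<\ell(i)-1$, and Lipschitz in $x_j$ if $\ell(j)=\ell(i)-1$. If $\ell(j)\ge\ell(i)$, it has a non-decreasing modulus of continuity $m_{ij}$ in $x_j$ with
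\begin{equation}\label{eq:modulus}
m_{ij}(r)=o\big(r^{\beta_{ij}}\lambda(r)^{1-\beta_{ij}}\big)\quad(r\downarrow0),
\qquad\beta_{ij}=\frac{\alpha_i-1}{\alpha_j}.
\end{equation}
\end{itemize}
Since $\beta_{ij}<1$, condition \eqref{eq:modulus} holds for every $\beta_{ij}$-H\"older function, however large its constant.

Assume (A1). By Carath\'eodory's existence theorem and Gronwall's lemma, $S(x,\omega)$ is non-empty, and solutions on a shorter interval extend to $[0,T]$. By the Arzel\`a--Ascoli theorem, if $(x_n,\omega_n)\to(x,\omega)$ and $X^n\in S(x_n,\omega_n)$, then a subsequence converges to an element of $S(x,\omega)$. Hence the envelopes
\[
\xi_i^+(t;x,\omega)=\max_{X\in S(x,\omega)}X_i(t),\qquad
\xi_i^-(t;x,\omega)=\min_{X\in S(x,\omega)}X_i(t)
\]
are upper and lower semicontinuous, respectively. They depend on $\omega$ only through its restriction to $[0,t]$.

We first show that a strict inequality persists, without any H\"older condition.

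\begin{lemma}\label{lem:strict}
Assume (A1)--(A3). Let $X,\tilde X$ be solutions on $[s,t]$ along $\omega,\tilde\omega$, and let $w=\tilde X-X$ satisfy $w(s)\gg0$. Suppose that one of the following holds on $[s,t]$:
\begin{itemize}
\item[(a)] $\tilde\omega-\omega=he$, where $h$ is Lipschitz and $\dot h\ge\e>0$;
\item[(b)] $w_i>0$ for all $i\in I$.
\end{itemize}
Then $w\gg0$ on $[s,t]$.
\end{lemma}

\begin{proof}
Otherwise let $t_0>s$ be the first time at which a component of $w$ vanishes. Among the vanishing components choose $i$ of minimal level. Let $m$ be a modulus of continuity for $b$ on a large ball. On $[s,t_0]$ we have $w\ge0$, so (A2) and (A3) give, almost everywhere,
\[
\dot w_i\ge c\,w_{p(i)}-m(w_i)\quad\text{if }i\notin I,\qquad
\dot w_i\ge\e-m(w_i)\quad\text{if }i\in I.
\]
The second case can only occur under (a). In the first case $w_{p(i)}(t_0)>0$ by minimality. Since $w_i(t_0)=0$, in both cases $\dot w_i>0$ almost everywhere just before $t_0$. This contradicts $w_i>0$ on $[s,t_0)$.
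\end{proof}

Regularity is needed only to create a strict inequality from equal initial data. For $k\ge1$ set $\tau_k=\exp(-k^2)$, $\Lambda_k=\eta\sqrt{\log k}$ and
\begin{equation}\label{eq:hk}
h_k(t)=\Lambda_k\tau_k^{H-1}\,(t^+\wedge\tau_k)+\tau_k\,(t^+\wedge T).
\end{equation}
The constant $\eta>0$ is fixed in Lemma \ref{lem:gauss}.

\begin{lemma}\label{lem:layer}
Assume (A1)--(A4) and fix $x,\omega$. For all large $k$, all $X\in S(x,\omega)$ and all $\tilde X\in S(x,\omega+h_ke)$, we have $X\ll\tilde X$ on $[\tau_k,T]$.
\end{lemma}

\begin{proof}
The $h_k$ are uniformly bounded, so all these solutions stay in one cube, on which we fix the constants. Write $\tau=\tau_k$, $\Lambda=\Lambda_k$ and
\[
W_i(s)=\frac{\tilde X_i(\tau s)-X_i(\tau s)}{\Lambda\tau^{\alpha_i}},\qquad s\in[0,1].
\]
Below, $o(1)$ refers to $k\to\infty$ and is uniform in $s$, $X$ and $\tilde X$.

\textit{Step 1: The rescaled equation.} The drift is bounded on the cube and $H<1$. Therefore
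\begin{equation}\label{eq:level0}
W_i(s)=s+o(1),\qquad i\in I.
\end{equation}
For $i\notin I$, expand $b_i(\tilde X)-b_i(X)$ by changing one variable at a time. This gives
\begin{equation}\label{eq:rescaled}
\dot W_i=\sum_{j:\,\ell(j)=\ell(i)-1}a_{ij}(s)W_j+R_i(s).
\end{equation}
Here $a_{ij}\ge0$, $a_{i,p(i)}\ge c$ and $\sum_ja_{ij}\le L$ for a constant $L$, and
\[
|R_i|\le\frac1{\Lambda\tau^{\alpha_i-1}}
\sum_{j:\,\ell(j)\ge\ell(i)}m_{ij}\big(|W_j|\Lambda\tau^{\alpha_j}\big).
\]
For fixed $A>0$ we have $\lambda(A\Lambda\tau^{\alpha_j})\sim\sqrt{2\log k}$, which is a constant multiple of $\Lambda$. Thus \eqref{eq:modulus} yields
\[
m_{ij}(A\Lambda\tau^{\alpha_j})
=o\big(\Lambda^{\beta_{ij}}\tau^{\alpha_i-1}\Lambda^{1-\beta_{ij}}\big)
=o\big(\Lambda\tau^{\alpha_i-1}\big).
\]
So $R_i=o(1)$ as long as $\max_j|W_j|\le A$.

\textit{Step 2: An a priori bound.} Put $A_0=2$ and $A_l=LA_{l-1}+1$. Consider the times before any $|W_i|$ reaches $A_{\ell(i)}$. There, \eqref{eq:level0} and \eqref{eq:rescaled} give $|W_i|\le A_{\ell(i)}-1+o(1)$ for all $i$. For large $k$ the bounds are therefore never reached, and $R_i=o(1)$ on all of $[0,1]$.

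\textit{Step 3: Positivity.} We claim that
\[
W_i(s)\ge\frac{c^{\,l}s^{l+1}}{(l+1)!}-o(1)\qquad\text{if }\ell(i)=l.
\]
For $l=0$ this is \eqref{eq:level0}. Suppose it holds on level $l-1$. Then in \eqref{eq:rescaled} the parent contributes at least $c^ls^l/l!-o(1)$, and each other term at least $-o(1)$. Integration proves the claim. In particular $\tilde X(\tau)\gg X(\tau)$ for large $k$. Since $\dot h_k=\tau_k>0$ on $(\tau_k,T)$, Lemma \ref{lem:strict}(a) completes the proof.
\end{proof}

\begin{pro}\label{prop:collapse}
Let $\zeta^-\le\zeta^+$ be real Borel functions on $\Omega$. Suppose that for every $\omega$,
\[
\zeta^+(\omega)\le\zeta^-(\omega+h_ke)\qquad\text{for all large }k.
\]
Then $\zeta^+=\zeta^-$ almost surely.
\end{pro}

\begin{proof}
Let $D_k$ be the density of the law of $\omega+h_ke$ with respect to $\PP$. By Lemma \ref{lem:gauss}, $\frac1n\sum_{k\le n}D_k\to1$ in $L^2(\PP)$. With $\phi=\arctan$, Fatou's lemma gives
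\[
\E\phi(\zeta^+)\le\liminf_{n\to\infty}\E\Big[\phi(\zeta^-)\,\frac1n\sum_{k\le n}D_k\Big]=\E\phi(\zeta^-).
\]
Since $\zeta^-\le\zeta^+$ and $\phi$ is strictly increasing, the claim follows.
\end{proof}

\begin{thm}\label{thm:main}
Assume (A1)--(A4) and let $x\in\R^N$. For $\PP$-almost every $\omega$, equation \eqref{eq:main} has exactly one solution, and this solution is adapted to $\omega$. In particular, strong existence, pathwise uniqueness and uniqueness in law hold.
\end{thm}

\begin{proof}
Fix $i$ and a rational $t\in(0,T]$. By Lemma \ref{lem:layer}, Proposition \ref{prop:collapse} applies to $\zeta^\pm=\xi_i^\pm(t;x,\cdot)$. Hence, almost surely, all elements of $S(x,\omega)$ agree at all rational times, and so they are equal. The solution coincides with $\xi^+$, which is adapted.
\end{proof}

Without (A4), uniqueness can fail only for few initial points.

\begin{thm}\label{thm:generic}
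Assume only (A1)--(A3). The set of $x$ for which the conclusion of Theorem \ref{thm:main} fails meets every line parallel to $\one$ in an at most countable set. In particular, it has Lebesgue measure zero.
\end{thm}

\begin{proof}
Define the Borel functions
\[
M^\pm(x)=\sum_i\int_0^T\E\arctan\xi_i^\pm(t;x,\cdot)\,dt.
\]
Then $M^-\le M^+$, with equality at $x$ exactly when $S(x,\omega)$ is almost surely a singleton. Let $r,\e>0$ and $h(t)=t^+\wedge T$. Lemma \ref{lem:strict}(a) gives
\[
\xi^+(t;x,\omega)\le\xi^-(t;x+r\one,\omega+\e he).
\]
As $\e\to0$, the law of $\omega+\e he$ tends to $\PP$ in total variation. Hence $M^+(x)\le M^-(x+r\one)$. Along a line parallel to $\one$ the open intervals $(M^-(x),M^+(x))$ are therefore disjoint, and only countably many of them are non-empty.
\end{proof}

\begin{rem}
The noise was shifted only in the direction $e$. The same proofs therefore apply if all sources are driven by one and the same fractional Brownian motion.
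\end{rem}

The next example shows that $o$ cannot be replaced by $O$ in \eqref{eq:modulus}, for any pair of levels. It refines the power law counterexamples of \cite{C18,CM22}.

\begin{ex}\label{ex:sharp}
Let $2\le i\le j=N$, $\ell(k)=k-1$ and $\beta=\beta_{ij}$. Let $\psi$ be odd, bounded, non-decreasing and concave on $[0,\infty)$, with $\psi(r)=r^\beta\lambda(r)^{1-\beta}$ for small $r>0$. Then $2\psi$ is a modulus of continuity for $\psi$. Consider
\[
X_1=\omega_1,\qquad \dot X_k=X_{k-1}\ \ (k\ne1,i),\qquad
\dot X_i=X_{i-1}+K\psi(X_j),\qquad X(0)=0.
\]
If $K$ is large enough, this system has two strong solutions with different laws.
\end{ex}

\begin{proof}
Let $J$ denote $(j-i+1)$-fold integration from $0$. The system is equivalent to the equation $X_j=\mathcal TX_j$ for the increasing map
\[
\mathcal TZ=J\big[X_{i-1}+K\psi(Z)\big],
\]
where $X_{i-1}$ is $\omega_1$ or one of its iterated integrals. Starting from $J[X_{i-1}\pm K\sup\psi]$, the iterates of $\mathcal T$ converge monotonically to adapted fixed points $Z^\pm$.

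Put $q(t)=t^{\alpha_i-1}\lambda(t)$. By the law of the iterated logarithm \cite{O72}, there is a deterministic $C_0$ such that almost surely $|X_{i-1}|\le C_0q$ near $0$. The function $Y=Jq$ satisfies $Y(t)\sim c_0t^{\alpha_j}\lambda(t)$ with $c_0>0$, and so $\psi(Y)\sim c_0^\beta q$. If $Kc_0^\beta>C_0+1$, then $\mathcal TY\ge Y$ and $\mathcal T(-Y)\le-Y$ on a random interval $[0,t_0]$. By induction along the iterates, $Z^+\ge Y>0$ and $Z^-\le-Y<0$ on $(0,t_0]$.
\end{proof}

\section{Feedback of arbitrary sign}\label{sec:feedback}

In this section $H=\frac12$. Let $b^0$ be the drift obtained from $b$ by replacing the components $b_i$, $i\in I$, by zero. We assume:
\begin{itemize}
\item[(B)] $b$ satisfies (A1), $b^0$ satisfies (A1)--(A4), and for some $L>0$,
\[
|b_i(t,x)-b_i(t,y)|\le L\sum_j|x_j-y_j|,\qquad i\in I.
\]
\end{itemize}
No monotonicity is required of the $b_i$, $i\in I$.

We call the equation with drift $b^0$ the \emph{reference system}. Start it from $y$ at time $s$ and drive it by $\omega(u)$, $0\le u\le T-s$. We write $\xi^\pm(u;\omega)$ for its envelopes at time $s+u$, suppressing $s$ and $y$. With $g(u)=u$, set
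\[
\Delta^\e(u)=\sum_{i\notin I}\big[\xi_i^+(u;\omega+\e ge)-\xi_i^-(u;\omega-\e ge)\big].
\]
The reference system is monotone in the driving path itself, and not only in its increments.

\begin{lemma}\label{lem:sandwich}
Suppose $|\omega_i'(u)-\omega_i(u)|\le\e u$ for $i\in I$ and $u\le u^*$. Then every solution $Y$ of the reference system along $\omega'$ satisfies
\[
\xi^-(u;\omega-\e ge)\le Y(s+u)\le\xi^+(u;\omega+\e ge),\qquad u\le u^*.
\]
In particular, all summands of $\Delta^\e$ are non-negative.
\end{lemma}

\begin{proof}
Take a solution started from $y+r\one$, $r>0$, along $\omega+\e ge$. Its source coordinates strictly exceed those of $Y$. By Lemma \ref{lem:strict}(b), so do all its coordinates. Now let $r\downarrow0$ and use the upper semicontinuity of $\xi^+$. The lower bound is symmetric.
\end{proof}

We measure the sensitivity of the reference system over a time step $\tau\le T-s$ by
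\[
\Gamma_\tau(s,y,\omega)=\liminf_{n\to\infty}\ n\int_0^\tau\Delta^{1/n}(u)\,\frac{du}u .
\]
It is a Borel function of $(y,\omega)$.

\begin{lemma}\label{lem:response}
We have $\E\,\Gamma_\tau(s,y,\cdot)\le C(1+|y|)\,\tau^{3/2}$, with $C$ independent of $s$, $y$ and $\tau$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main}, $\xi^+(u;\omega)=\xi^-(u;\omega)=:\xi(u)$ almost surely. Put
\[
\mathcal E_\pm=\exp\big(\pm\e\,e\cdot\omega(u)-\tfrac12|I|\e^2u\big).
\]
Both variables have mean one, so the Cameron--Martin formula gives
\[
\E\Delta^\e(u)=\sum_{i\notin I}\E\big[(\xi_i(u)-y_i)(\mathcal E_+-\mathcal E_-)\big].
\]
For $\e\le1$ we have $\|\mathcal E_+-\mathcal E_-\|_{L^2}\le C\e\sqrt u$. The coordinates $i\notin I$ carry no noise, so linear growth gives $\|\xi_i(u)-y_i\|_{L^2}\le C(1+|y|)u$. Hence $\E\Delta^\e(u)\le C(1+|y|)\,\e u^{3/2}$, and Fatou's lemma proves the claim.
\end{proof}

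\begin{thm}\label{thm:feedback}
Let $H=\frac12$ and assume (B). For every $x\in\R^N$, equation \eqref{eq:main} has a strong solution, and pathwise uniqueness holds.
\end{thm}

\begin{proof}
Let $X,Y$ be adapted solutions on a filtered probability space, both started from $x$ and driven by the same Brownian motion $W$. Let $\tau=T/m$, with $m$ so large that $L|I|\tau\le1$. For $s\in\{0,\tau,\dots,T-\tau\}$ define the path $\omega^s$ by
\[
\omega_i^s(u)=X_i(s+u)-X_i(s),\qquad i\in I.
\]

\textit{Step 1:} We show that if $X(s)=Y(s)$ and $\Gamma_\tau(s,X(s),\omega^s)<\frac1{2L}$, then $X=Y$ on $[s,s+\tau]$.

After time $s$, the process $X$ solves the reference system along $\omega^s$. The process $Y$ solves it along a path whose components differ from those of $\omega^s$ by at most
\[
z(u)=\max_{i\in I}|Y_i-X_i|(s+u)\le L\int_0^u\sum_j|Y_j-X_j|(s+r)\,dr.
\]
In particular $z(u)=o(u)$ as $u\downarrow0$. By assumption there are arbitrarily small $\e>0$ with
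\begin{equation}\label{eq:small}
\int_0^\tau\Delta^\e(r)\,\frac{dr}r<\frac\e{2L},
\end{equation}
where $\Delta^\e$ is evaluated at $(s,X(s),\omega^s)$. Fix such an $\e$. Let $u^*\in(0,\tau]$ be maximal such that $z(u)\le\e u$ on $[0,u^*]$. On this interval Lemma \ref{lem:sandwich} applies to both $X$ and $Y$, so $\sum_{j\notin I}|Y_j-X_j|(s+u)\le\Delta^\e(u)$. Consequently,
\[
z(u^*)\le L\int_0^{u^*}\big(|I|\e r+\Delta^\e(r)\big)\,dr
\le u^*\Big(\frac\e2+L\int_0^\tau\Delta^\e(r)\,\frac{dr}r\Big)<\e u^*.
\]
This forces $u^*=\tau$. By \eqref{eq:small}, the integral of $|Y-X|$ over $[s,s+\tau]$ is then $O(\e)$. Letting $\e\to0$ proves the claim.

\textit{Step 2:} We show that $X=Y$ almost surely.

Gronwall's lemma gives $|b(t,X(t))|\le C(1+\sup_{r\le t}|W(r)|)$. So Novikov's condition holds on sufficiently short intervals, and Girsanov's theorem applies \cite[Section 3.5]{KS91}. It gives an equivalent probability measure $\QQ$ under which $(X_i-x_i)_{i\in I}$ is a Brownian motion in the given filtration. Under $\QQ$ the path $\omega^s$ is a Brownian motion independent of $X(s)$, and $\sup_s\E_\QQ|X(s)|<\infty$ by linear growth. Step 1, Markov's inequality and Lemma \ref{lem:response} now yield
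\[
\QQ(X\ne Y)\le\sum_s\QQ\Big(\Gamma_\tau(s,X(s),\omega^s)\ge\frac1{2L}\Big)\le Cm\tau^{3/2}=CT\tau^{1/2}.
\]
Let $m\to\infty$. Since $\QQ$ is equivalent to the original measure, pathwise uniqueness follows.

\textit{Step 3:} The reference system has a strong solution by Theorem \ref{thm:main}. The reverse Girsanov transformation turns it into a weak solution of \eqref{eq:main}. The Yamada--Watanabe theorem \cite[Section 5.3]{KS91} then gives a strong solution.
\end{proof}

\section{Further examples}\label{sec:examples}

Throughout this section the noise is Brownian and the drift satisfies (A1).

\subsection{Kolmogorov chains}
In \eqref{eq:chain}, give the coordinates of $X^i$ the level $i-1$. Then $\beta_{ij}$ in \eqref{eq:modulus} becomes the threshold in \eqref{eq:weak}. For $i\ge2$, assume that $F_i$ is cooperative and Lipschitz in $x^{i-1}$, and that the diagonal entries of $D_{x^{i-1}}F_i$ have a positive lower bound.

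\begin{ex}\label{ex:chain}
Suppose $\beta_i^j\ge\frac{2i-3}{2j-1}$ for $2\le i\le j\le n$. If $F_1$ is cooperative, then \eqref{eq:chain} has a path-by-path unique strong solution. If instead $F_1$ is Lipschitz, it has a pathwise unique strong solution.
\end{ex}

These are Theorems \ref{thm:main} and \ref{thm:feedback}. For such chains they also settle the critical case of \cite{CM22}.

\subsection{Scalar cyclic feedback systems}
Let $d=1$ and $F_i=F_i(t,x^{i-1},x^i)$ for $i\ge2$. Assume that $\partial F_i/\partial x^{i-1}$ is bounded, bounded away from zero and of constant sign. Replacing $x^2,\dots,x^n$ successively by $\pm x^2,\dots,\pm x^n$ makes all these signs positive. Condition (A2) for $b^0$ is then automatic.

\begin{ex}
Let $F_1$ be any Lipschitz function of $(x^1,\dots,x^n)$, and let $F_i$ be $\frac{2i-3}{2i-1}$-H\"older in $x^i$ for $i\ge2$. Then \eqref{eq:chain} has a pathwise unique strong solution.
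\end{ex}

The case $n=2$ includes \eqref{eq:kinetic}. By Example \ref{ex:sharp}, none of the exponents can be lowered. For this class, the thresholds for pathwise uniqueness and for uniqueness in law are therefore the same.

\subsection{Langevin equations with a one-sided Lipschitz force}
Consider
\begin{equation}\label{eq:langevin}
dX_t=V_t\,dt,\qquad dV_t=\big(F(X_t)-\gamma V_t\big)\,dt+dW_t
\end{equation}
in $\R^2$, where $F$ is continuous and $x\mapsto F(x)+Kx$ is non-decreasing for some $K$. This system need not be cooperative, but for a short time it preserves a time dependent order. Let $\kappa$ solve $\dot\kappa=K+\kappa^2-\gamma\kappa$, $\kappa(0)=0$, on an interval $[0,t_1]$. Then $U=V+\kappa X$ satisfies
\[
dU=\big(F(X)+KX+(\kappa-\gamma)U\big)\,dt+dW,\qquad dX=(U-\kappa X)\,dt,
\]
and (A1)--(A4) hold. Theorem \ref{thm:main} applies on $[0,t_1]$ from every initial point. It can be iterated, because the increments of $W$ are independent.

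\begin{ex}
Equation \eqref{eq:langevin} has a path-by-path unique strong solution. No H\"older condition on $F$ is needed.
\end{ex}

\appendix
\section{Background on fractional Brownian motion}\label{app}

By the spectral representation of two-sided fractional Brownian motion, its Cameron--Martin scalar product is
\[
\langle h,\tilde h\rangle=c_H\int_\R\widehat{h'}(\zeta)\,\overline{\widehat{\tilde h'}(\zeta)}\,|\zeta|^{2H-1}\,d\zeta,
\qquad h(0)=\tilde h(0)=0.
\]
If $\|h\|<\infty$, then by the Cameron--Martin theorem \cite[Section 2.4]{B98} the law of $\omega+he$ has a density $D(h)$ with respect to $\PP$. These densities satisfy
\begin{equation}\label{eq:CM}
\E\big[D(h)D(\tilde h)\big]=\exp\big(|I|\langle h,\tilde h\rangle\big).
\end{equation}
In particular $D(\e h)\to1$ in $L^2(\PP)$ as $\e\to0$.

\begin{lemma}\label{lem:gauss}
There is $\eta>0$ such that the densities $D_k=D(h_k)$ of the shifts \eqref{eq:hk} satisfy $\frac1n\sum_{k\le n}D_k\to1$ in $L^2(\PP)$.
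\end{lemma}

\begin{proof}
Let $g_\tau(t)=\tau^{H-1}(t^+\wedge\tau)$, so that $h_k=\Lambda_kg_{\tau_k}+\tau_kT^{1-H}g_T$. We have
\[
\big|\widehat{g_\tau'}(\zeta)\big|\le2\tau^H\min\big(1,|\tau\zeta|^{-1}\big).
\]
As $0<H<1$, the norm $\|g_\tau\|$ is finite, and by scaling it does not depend on $\tau$.

Choose $a$ with $\max(0,2H-1)<a<H$, and put $\delta=H-a$. Using $\min(1,r^{-1})\le r^{-a}$, we obtain for all $\tau,\tau'>0$
\[
|\langle g_\tau,g_{\tau'}\rangle|
\le C\Big(\frac{\tau'}\tau\Big)^{\delta}\int_\R\min\big(1,|\zeta|^{-1}\big)|\zeta|^{2H-1-a}\,d\zeta
\le C'\Big(\frac{\tau'}\tau\Big)^{\delta}.
\]
For $j<k$ we have $\tau_k/\tau_j\le\exp(-k)$, and hence
\[
|\langle h_j,h_k\rangle|\le C(1+\log k)\exp(-\delta k).
\]
Moreover $\|h_k\|^2\le2\eta^2\|g_1\|^2\log k+C$. Fix $\eta$ by $4|I|\eta^2\|g_1\|^2=1$, so that $\E D_k^2\le C\sqrt k$. By \eqref{eq:CM},
\[
\E\Big(\frac1n\sum_{k\le n}D_k-1\Big)^2
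\le\frac C{n^2}\Big(n^{3/2}+\sum_{k\ge1}k(1+\log k)\exp(-\delta k)\Big)\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
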